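\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\coloring}{\textnormal{\textsf{Coloring}}}
\newcommand{\avoid}{\textnormal{\textsf{Avoid}}}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{A Counting Proof of the Lower Bound for\\ Deterministic Graph Coloring in Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Chen, and Sun (STOC 2022) proved that deterministic single-pass semi-streaming algorithms need $\exp(\Delta^{\Omega(1)})$ colors for graphs of maximum degree $\Delta$. Their main theorem is a multi-party communication lower bound, proved with an adversary that alternates between sampling random subgraphs and deleting vertices.

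\medskip

We give a short proof of this theorem that uses no probability. A greedy filter, run by the players themselves, removes the degree constraint from the problem. What remains is a game about unstructured sets, which is settled by induction and one counting inequality.

\medskip

The proof also gives a stronger bound. For $k$ players it gains a factor of $k^k$ in the number of colors, and it shows that a semi-streaming algorithm needs $n/8$ colors on $n$-vertex graphs already for polylogarithmic $\Delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every graph of maximum degree $\Delta$ has a proper coloring with $\Delta+1$ colors, and the greedy algorithm finds one. The task is harder in the semi-streaming model~\cite{FKMSZ05}, where an algorithm reads the edges of an $n$-vertex graph in sequence and keeps only $n\cdot\mathrm{polylog}(n)$ bits. With randomization, one pass still suffices for $\Delta+1$ colors~\cite{ACK19}. Without it, Assadi, Chen, and Sun~\cite{ACS22} showed that one pass does not suffice even for $\exp(\Delta^{o(1)})$ colors.

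The reason behind their lower bound is brief. A deterministic algorithm can give two vertices the same color only if it is certain that they are not adjacent, and each new block of the stream leaves it certain about far fewer pairs. Most of the work in the proof goes into another matter: keeping the maximum degree of the input below $\Delta$ while this happens. So it is natural to ask:
\begin{quote}
\emph{Can the degree constraint be dealt with once, before the lower bound argument begins?}
\end{quote}

\subsection{Our Contributions}\label{sec:results}

We show that it can. In the communication game of~\cite{ACS22}, the edges of a graph are divided among $k$ players, who each write one message on a blackboard in order to produce a proper coloring.

\begin{mdframed}
\begin{result}\label{res:main}
Let $n,\Delta\ge2$ and $s\ge n\ln\Delta$. A deterministic $k$-player protocol with $s$-bit messages that colors all $n$-vertex graphs of maximum degree at most $\Delta$ needs at least
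\[
\frac18\cdot\min\left\{n,\ \paren{\frac{n\Delta}{32\,k\,s}}^{k}\right\}\quad\text{colors.}
\]
\end{result}
\end{mdframed}

The main theorem of~\cite{ACS22} (their Theorem~1) gives the bound $\big(n\Delta/(\eta_0^2k^2s)\big)^k$ for an absolute constant $\eta_0$, under the further assumptions that $n$ is large, $\Delta\ge64\ln^2(2n)$, and $k\le\log_\Delta n$. Result~\ref{res:main} implies that theorem in its whole range (Corollary~\ref{cor:acs}). It also implies both streaming lower bounds stated in~\cite{ACS22}, with more colors in each case (Corollary~\ref{cor:stream}). The multi-pass algorithms of~\cite{ACS22} are separate results, which we do not revisit.

\subsection{Our Techniques}\label{sec:techniques}

The proof consists of two lemmas.

\paragraph{A reduction that forgets the graph (Lemma~\ref{lem:reduction}).} We turn a coloring protocol into a protocol that accepts \emph{arbitrary} small sets of vertex pairs and outputs many pairs that belong to none of them. The players pass along the current degrees and ignore any pair with an endpoint whose degree has reached $\Delta$. This reduction is our contribution.

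\paragraph{A lower bound for avoiding sets (Lemma~\ref{lem:avoid}).} For the resulting game we fix the first player's message and recurse on the elements that this message certifies to be absent. The idea of this step is not new; we list its sources below.

\medskip

Several parts of the proof in~\cite{ACS22} have no counterpart here. These are the random subgraph distribution conditioned on its maximum degree, the Chernoff bound that controls the conditioning, the recursively defined sampling rates and degree thresholds, the deletion of vertices after every player, and the lemmas verifying that these choices fit together. The only outside facts we use are $1-x\le e^{-x}$ and the Cauchy--Schwarz inequality.

\subsection{Closely Related Work}\label{sec:close}

From~\cite{ACS22} we take the communication game and the plan of shrinking the set of certified non-edges player by player, then comparing it with the number of monochromatic pairs. The sets $U_M$ in Lemma~\ref{lem:avoid} correspond to their \emph{missing graphs}, and inequality~\eqref{eq:count} plays the role of their compression lemma.

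Chakrabarti, Ghosh, and Stoeckl~\cite{CGS22} introduced the one-message \emph{subset-avoidance} game and bounded its complexity by essentially the count in~\eqref{eq:count}. They reduced it to adversarially robust coloring by treating vertex pairs as the universe and monochromatic pairs as the output. Their reduction controls degrees with a public random map, so it errs with some probability. We need an errorless reduction, because our lower bound applies only to deterministic protocols.

Stoeckl~\cite[Theorem~11]{Sto23} applied subset-avoidance to a shrinking set of candidates to prove a deterministic streaming lower bound for finding one missing item. Lemma~\ref{lem:avoid} is a form of that argument for outputs with many items. Stoeckl also observed that his argument and that of~\cite{ACS22} are essentially the same; Lemma~\ref{lem:reduction} turns this likeness into a reduction. His thesis~\cite{Sto24} continues that line of work. We have not examined its full text, and our quantitative comparisons are with~\cite{ACS22}.

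\subsection{Further Related Work}\label{sec:related}

The most recent proof of the lower bound that we know of is its extension to hypergraphs by Czumaj, Peng, Shi, and Sohler~\cite{CPSS26}. It follows the method of~\cite{ACS22}, including the degree-conditioned sampling. For deterministic coloring with several passes, see~\cite{ACS22,ACGS23,CCZ26}.

\section{High-Level Overview}\label{sec:overview}

This section is informal, and the proofs do not depend on it.

\paragraph{Without a degree constraint.} Suppose that each player may receive any $t$ of the $\binom n2$ vertex pairs. Then some $s$-bit message of the first player certifies the absence of only about an $s/t$ fraction of the pairs. Fix that message, give the second player pairs from the certified set, and repeat. In the end only an $(s/t)^k$ fraction of the pairs is certified. A $c$-coloring makes at least about a $1/c$ fraction of the pairs monochromatic, and all of these must be certified. Hence $c\gtrsim(t/s)^k$.

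\paragraph{With a degree constraint.} The obstacle is that the certified pairs may crowd around a few vertices, in which case most choices of $t$ of them violate the degree bound. The adversary of~\cite{ACS22} prevents this by deleting crowded vertices after each player. We instead allow such inputs, and have the players discard the offending pairs. A discarded pair may end up monochromatic, but it always touches a vertex of degree $\Delta$. With $t\approx n\Delta/(4k)$, at most half of the vertices reach that degree. The monochromatic pairs in the other half are therefore absent from all inputs, and there are enough of them for the argument above.

This also explains the better bound. The adversary of~\cite{ACS22} divides two budgets among the $k$ players: the degree of each vertex, and the number of deleted vertices. We divide only one, the number of edges.

\section{Preliminaries}\label{sec:prelim}

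\paragraph{Notation.} Graphs have a fixed vertex set $V$ of size $n$, and $\binom V2$ is the set of unordered pairs of vertices. A pair is \emph{monochromatic} under a coloring if its two vertices have the same color. We write $\log$ for $\log_2$.

\paragraph{Protocols.} All protocols are deterministic. Players $P_1,\dots,P_k$ speak once each, in this order. The message of $P_i$ is a function of its own input and the earlier messages, and the output is a function of all $k$ messages. A protocol with no players is thus a fixed output. The \emph{cost} of a protocol is the largest number of bits in any one message on any valid input.

\medskip

We need one standard estimate, which is also used in~\cite{ACS22}.

\begin{proposition}\label{prop:pairs}
If $\ell\ge2c$ vertices are colored with at most $c$ colors, then at least $\ell^2/(4c)$ pairs of them are monochromatic.
\end{proposition}
\begin{proof}
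Let $\ell_1,\dots,\ell_c$ be the sizes of the color classes. By Cauchy--Schwarz, $\sum_j\binom{\ell_j}{2}\ge\frac12(\ell^2/c-\ell)$. This is at least $\ell^2/(4c)$ because $\ell\le\ell^2/(2c)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We first analyze the game on sets. We then define the coloring game, state the theorem and its corollaries, and prove the theorem by the reduction.

\subsection{A Set Avoidance Game}\label{sec:avoid}

\begin{definition}\label{def:avoid}
Let $U$ be a finite set, and let $t\ge1$ and $k\ge0$ be integers. In $\avoid(U,t,k)$, the players receive pairwise disjoint sets $X_1,\dots,X_k\subseteq U$, each of size at most $t$. The output must be a set $Y\subseteq U$ that is disjoint from every $X_i$.
\end{definition}

The empty set is always a correct output. The next lemma limits how large an output the players can guarantee.

\begin{lemma}\label{lem:avoid}
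Let $\sigma>0$. A protocol for $\avoid(U,t,k)$ in which each player has at most $e^{\sigma}$ possible messages outputs, on some valid input, a set of size at most $(\sigma/t)^k\cdot|U|$.
\end{lemma}
\begin{proof}
We use induction on $k$. The claim is trivial if $k=0$ or $U=\emptyset$, so assume otherwise.

For each message $M$ that $P_1$ sends on some input, let $U_M$ be the set of elements of $U$ that lie in none of the inputs on which $P_1$ sends $M$. Choose $M^*$ so that $U^*:=U_{M^*}$ is as small as possible. The entries of any sequence in $U^t$ form an input for $P_1$, and if this input produces $M$, then the sequence lies in $(U\setminus U_M)^t$. Counting sequences gives
\begin{equation}\label{eq:count}
|U|^t\ \le\ \sum_M\big(|U|-|U_M|\big)^t\ \le\ e^{\sigma}\cdot|U|^t\cdot e^{-t\,|U^*|/|U|}.
\end{equation}
Hence $|U^*|\le(\sigma/t)\cdot|U|$.

Now fix the first message to be $M^*$. We claim that $P_2,\dots,P_k$ then solve $\avoid(U^*,t,k-1)$. Let $X_2,\dots,X_k\subseteq U^*$ be a valid input to that game, and let $X_1$ be any input on which $P_1$ sends $M^*$. Since $X_1$ is disjoint from $U^*$, the tuple $(X_1,\dots,X_k)$ is valid for the original game, so its output $Y$ is disjoint from $X_1,\dots,X_k$. All such $X_1$ lead to the same messages, and thus to the same $Y$. So $Y$ is disjoint from all of them, which means that $Y\subseteq U^*$. This proves the claim.

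By induction, some choice of $X_2,\dots,X_k$ gives $|Y|\le(\sigma/t)^{k-1}\cdot|U^*|\le(\sigma/t)^k\cdot|U|$.
\end{proof}

\subsection{The Coloring Game and the Main Theorem}\label{sec:game}

\begin{definition}[\cite{ACS22}]\label{def:coloring}
In $\coloring(n,\Delta,k)$, the players receive pairwise disjoint sets $E_1,\dots,E_k\subseteq\binom V2$ whose union is a graph of maximum degree at most $\Delta$. The output must be a proper coloring of this graph.
\end{definition}

In~\cite{ACS22} the output is the last message itself. This is a special case of our convention, so our lower bound covers their protocols.

\begin{theorem}\label{thm:main}
Let $n,\Delta\ge2$ and $k\ge1$ be integers, and let $s\ge n\ln\Delta$. If a protocol for $\coloring(n,\Delta,k)$ has cost at most $s$ and uses at most $c$ colors on every valid input, then
\[
c\ \ge\ \frac18\cdot\min\left\{n,\ \paren{\frac{n\Delta}{32\,k\,s}}^{k}\right\}.
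\]
\end{theorem}

The first corollary contains Theorem~1 of~\cite{ACS22}, with $\eta_0=16$ and without the assumption $\Delta\ge64\ln^2(2n)$.

\begin{corollary}\label{cor:acs}
In the setting of Theorem~\ref{thm:main}, if $k\le\log_\Delta n$, then
\[
c\ \ge\ \paren{\frac1{16\,k}}^{2k}\cdot\paren{\frac{n\Delta}{s}}^{k}.
\]
\end{corollary}
\begin{proof}
Since $32ks\ge n$, the second term of the minimum is at most $\Delta^k\le n$, so it is the smaller term. Finally, $8\cdot(32k)^k\le(256k)^k\le(16k)^{2k}$.
\end{proof}

The second corollary is the streaming lower bound.

\begin{corollary}\label{cor:stream}
Let $n,\Delta\ge2$ and $s\ge n\ln\Delta$. A deterministic single-pass algorithm that has $s$ bits of memory, knows $\Delta$ in advance, and properly colors all $n$-vertex graphs of maximum degree at most $\Delta$ needs at least
\[
\frac18\cdot\min\left\{n,\ 2^{\floor{n\Delta/(64s)}}\right\}
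\]
colors. In particular, for fixed $q\ge1$ and $\alpha\in(0,1)$, and all large $n$:
\begin{enumerate}[label=(\roman*)]
\item with $O(n\log^qn)$ space and $\Delta=\floor{200\log^{q+1}n}$, it needs $n^{\Omega(1)}=\exp\big(\Omega(\Delta^{1/(q+1)})\big)$ colors, and it needs $n/8$ colors if $200$ is replaced by a large enough constant;
\item with $O(n^{1+\alpha})$ space and $\Delta=\floor{n^{2\alpha}}$, it needs $n/8$ colors.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $k=\floor{n\Delta/(64s)}$; the bound is trivial if $k=0$. The algorithm gives a protocol of cost at most $s$ for $\coloring(n,\Delta,k)$: each player resumes the algorithm from the previous message, feeds it its own edges, and writes down the memory state. The last state determines the coloring. Since $n\Delta/(32ks)\ge2$, Theorem~\ref{thm:main} gives the displayed bound.

In~(i), take $s=An\log^qn$ for a constant $A\ge1$. For $\Delta=\floor{B\log^{q+1}n}$, the exponent $k$ is $\frac{B}{64A}\log n-O(1)$, which gives both claims. In~(ii), take $s=An^{1+\alpha}$, so that $k=\Omega(n^\alpha)$.
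\end{proof}

The bounds stated in~\cite[Corollary~4.7]{ACS22} for these two settings are $\exp(\Delta^{1/(4q)})$ and $\Delta^{1/(3\alpha)}\le n^{2/3}$. Both follow from Corollary~\ref{cor:stream}.

\subsection{A Reduction from Avoidance to Coloring}\label{sec:reduction}

We now prove Theorem~\ref{thm:main}. Let $\Pi$ be a protocol as in its statement. We may assume that $c\le n/4$ and $n\Delta\ge4k$, since otherwise the bound is immediate. Set
\[
U:=\binom V2\qquad\text{and}\qquad t:=\floor{\frac{n\Delta}{4k}}\ \ge\ \frac{n\Delta}{8k}.
\]

\begin{mdframed}
\textbf{A protocol $\Pi'$ for $\avoid(U,t,k)$.} The players build a graph $G$ on $V$, which starts with no edges.
\begin{enumerate}[label=$(\roman*)$]
\item For $i=1,\dots,k$, player $P_i$ does the following.
\begin{enumerate}[label=(\alph*)]
\item Read the current degrees of $G$ from the previous message (for $i=1$ they are zero).
\item Go through $X_i$ in a fixed order. Add a pair to $G$ if both of its endpoints have degree less than $\Delta$ at that moment, and discard it otherwise. Let $E_i$ be the set of pairs added.
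\item Write the message that the $i$-th player of $\Pi$ sends on input $E_i$, given the earlier messages of $\Pi$. Also write the new degrees of all $n$ vertices.
\end{enumerate}
\item Let $\chi$ be the output of $\Pi$, and let $L$ be the set of vertices whose final degree is less than $\Delta$; the messages determine both. Output the set $Y$ of pairs inside $L$ that are monochromatic under $\chi$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:reduction}
The protocol $\Pi'$ solves $\avoid(U,t,k)$, its output always has size at least $|U|/(8c)$, and each player has at most $e^{4s}$ possible messages.
\end{lemma}
\begin{proof}
The sets $E_i\subseteq X_i$ are pairwise disjoint, and no degree in $G$ ever exceeds $\Delta$. So $\Pi$ runs on a valid input, and $\chi$ is a proper coloring of $G$ with at most $c$ colors. Consider any pair in some $X_i$. If it was added, it is not monochromatic. If it was discarded, one of its endpoints has degree $\Delta$ and lies outside $L$. In both cases the pair is not in $Y$, so the output is correct.

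The degrees of $G$ sum to at most $2kt\le n\Delta/2$, so at most $n/2$ vertices have degree $\Delta$. Thus $|L|\ge n/2\ge2c$, and Proposition~\ref{prop:pairs} gives $|Y|\ge n^2/(16c)\ge|U|/(8c)$.

A message consists of a string of at most $s$ bits and a vector in $\{0,\dots,\Delta\}^n$. As $s\ge n\ln\Delta\ge1$, there are at most $2^{s+1}\le e^{2s}$ such strings and $(\Delta+1)^n\le\Delta^{2n}\le e^{2s}$ such vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, we can apply Lemma~\ref{lem:avoid} to $\Pi'$ with $\sigma=4s$. Comparing the two bounds on the size of the output gives $|U|/(8c)\le(4s/t)^k\cdot|U|$. Therefore
\[
c\ \ge\ \frac18\paren{\frac{t}{4s}}^k\ \ge\ \frac18\paren{\frac{n\Delta}{32\,k\,s}}^k.\qedhere
\]
\end{proof}

\begin{remark}
The remaining factor of $k$ also appears in an upper bound, which refines the product coloring in~\cite[Section~2.1]{ACS22}. Let each $P_i$ write a greedy coloring $\chi_i$ of its own edges, with $0\le\chi_i(v)\le\deg_{E_i}(v)$ for all $v$. This costs $s=n\lceil\log(\Delta+1)\rceil$ bits. The tuples $(\chi_1(v),\dots,\chi_k(v))$ form a proper coloring, and the entries of each tuple sum to at most $\Delta$. So for $k\le\Delta$, at most $\binom{\Delta+k}{k}\le(2e\Delta/k)^k$ colors are used. For this $s$, the base $n\Delta/(32ks)$ in Theorem~\ref{thm:main} is within a factor $O(\log\Delta)$ of the base $2e\Delta/k$.
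\end{remark}

\end{document}
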